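\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\SO}{SO}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

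\title{The $J$-invariant over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow motives, $J$-invariant, algebraic groups, Tits algebras, Hopf algebras.}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group of inner type over a field $F$, and let $X$ be its variety of Borel subgroups. For every smooth variety $Y$ we describe the $J$-invariant modulo $p$ of $G$ over $F(Y)$ through the Chow ring of $Y_{F(X)}$. The description is exact if the index of $Y_{F(X)}$ is prime to $p$. In general its error is at most the $p$-adic valuation of this index, and this bound is optimal. The case of the Severi--Brauer variety of a Tits algebra is a theorem of Zhykhovich. We also give closed formulas for all twisted flag varieties of $G$ and for the generalized Severi--Brauer varieties of its Tits algebras, and a sharp bound for the generic splitting field of an arbitrary central simple algebra.
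\end{abstract}

\maketitle

\section{Introduction}

Many splitting properties of a semisimple group $G$ over a field $F$ can be read from the Chow motives of its projective homogeneous varieties. If $G$ is of inner type, the motive modulo a prime $p$ of the variety $X$ of Borel subgroups is governed by a tuple of non-negative integers $J(G)=(j_1,\dots,j_r)$, the \emph{$J$-invariant}. It is due to Vishik \cite{Vi05} for quadratic forms and to Petrov, Semenov and Zainoulline \cite{PSZ} in general. Each component $j_i$ has a degree $d_i$ prime to $p$, and all indecomposable summands of the motive of $X$ are shifts of one motive with Poincar\'e polynomial
\begin{equation}\label{poincare}
\prod_{i=1}^r\frac{1-\theta^{d_ip^{j_i}}}{1-\theta^{d_i}}.
\end{equation}
Petrov and Semenov \cite{PS21} later refined the tuple to a Hopf algebra $H(G)$ with the same Poincar\'e polynomial.

A group is usually studied over function fields which make it simpler, so one wants to know how $J(G)$ changes over such fields. Zhykhovich \cite[Theorem 4.1]{Zh} answered this for the function field $F_A$ of the Severi--Brauer variety of a Tits algebra $A$ of $G$: at most one component changes, it has degree $1$, and it becomes zero. He deduced from this a conjecture of Qu\'eguiner-Mathieu, Semenov and Zainoulline \cite{QSZ}. Analogues for types ${}^2\mathrm A_n$ and ${}^2\mathrm D_n$ are proved in \cite{GZ}. The answer is also known for a quadratic form over its own function field \cite[\S 88]{EKM}. For a twisted flag variety of $G$, Petrov and Semenov \cite{PS10} determined when $G$ splits over its function field. Individual computations for exceptional groups can be found in \cite{GHZ}.

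In the present paper we treat the function field of an \emph{arbitrary} smooth variety $Y$. Let $t$ be the $p$-adic valuation of the index of $Y_{F(X)}$. If $t=0$, our main result (Theorem \ref{main}) gives a canonical homomorphism of graded rings $\chi\colon\Ch(Y_{F(X)})\to H(G)$, where $\Ch$ is the Chow ring modulo $p$, such that
\begin{equation}\label{intro-main}
H(G_{F(Y)})=H(G)\big/\big(\chi(\Ch^{>0}(Y_{F(X)}))\big).
\end{equation}
Each generator of the ring $\Ch(Y_{F(X)})$ then changes at most one component of $J(G)$. A generator of codimension $mp^v$, with $m$ prime to $p$, can only lower a component of degree $m$ to the value $v$. In Zhykhovich's theorem $Y_{F(X)}$ is a projective space, so there is one generator, of codimension $1$. For arbitrary $t$ we obtain a description of the same kind, with an error of at most $t$ in each component.

In particular, $A$ need not be a Tits algebra. If $A$ is any central simple algebra and $J(G_{F_A})=(j'_1,\dots,j'_r)$, then (Corollary \ref{csa})
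\begin{equation}\label{intro-csa}
j_i-v_p(\ind A_{F(X)})\le j'_i\le j_i\qquad\text{whenever } d_i>1 .
\end{equation}
Section \ref{sec-sharp} shows that for $p=2$ the lower bound is attained for every value of $v_2(\ind A_{F(X)})$.

Section \ref{sec-twisted} gives explicit formulas when $Y$ is a twisted form of a variety with an action of the split group. For example, let the degrees $d_i$ be distinct and let $Y$ be the variety of parabolic subgroups of $G$ of any given type. Then
\begin{equation}\label{intro-flag}
J(G_{F(Y)})=\big(\min\{j_1,l_1\},\dots,\min\{j_r,l_r\}\big),
\end{equation}
where the numbers $l_i$ are read from the Chow ring of a split Levi subgroup. We also handle repeated degrees, the generalized Severi--Brauer varieties of Tits algebras and the symmetric powers of $X$. Over fields containing a fixed algebraically closed field, we show that $H(G)$, as a quotient of the Chow ring of the split group, determines the set of its values over all field extensions. We do not classify the quotients which occur, and we do not consider groups of outer type.

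The proofs compare the two generic fibres of $X\times Y$. They use the Hopf algebra of \cite{PS21}, a variant of the Weil transfer of cycles \cite{Ka00} and, in the last section, equivariant Chow rings. The passage from Poincar\'e polynomials to components in Lemma \ref{steps} follows an idea of \cite{Zh}.

\section{Preliminaries. Notation.}

\subsection{Chow rings}
We fix a field $F$ of any characteristic and a prime $p$. We write $v_p$ for the $p$-adic valuation and set $\Ch=\CH\otimes\F_p$. A \emph{variety} is an integral quasi-projective scheme over a field; it need not be geometrically integral.

We use the localization sequence \cite[\S 57]{EKM} and the following consequence of it. For a scheme $V$ of finite type and a variety $W$, the restriction
\begin{equation}\label{generic}
\Ch(V\times W)\to\Ch(V_{F(W)})
\end{equation}
is surjective, and every element of its kernel vanishes on $V\times U$ for some dense open $U\subset W$.

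The \emph{index} $\ind V$ of a variety $V$ is the greatest common divisor of the degrees of its closed points. If $V$ is smooth, the closed points with separable residue field give the same number \cite[Theorem 9.2]{GLL}.

\subsection{Twisted forms and Tits algebras}
Let $G_0\ne1$ be a split semisimple group with a Borel subgroup $B$, and let $E$ be a right $G_0$-torsor over $F$. We denote by $G$ the corresponding inner form of $G_0$ and regard $E$ as part of the data. Up to isogeny, every semisimple group of inner type arises in this way. The variety of Borel subgroups of $G$ is $X=E/B$, and $E$ is trivial over $F(X)$.

The following facts can be found in \cite[\S\S 2--4]{PS21}. Over any field which trivializes $E$, the Chow rings of $X$ and $E$ are identified with $\Ch(\overline X):=\Ch(G_0/B)$ and $\Ch(G_0)$. These rings and identifications depend neither on the field nor on the trivialization. A class is \emph{$F$-rational} if it comes from $\Ch(X)$, respectively from $\Ch(E)$. The pull-backs $\Ch(X)\to\Ch(E)$ and $\pi\colon\Ch(\overline X)\to\Ch(G_0)$ are surjective, and the kernel of $\pi$ is generated by $F$-rational classes of codimension $1$. For every smooth variety $V$ we have
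\begin{equation}\label{kunneth}
\begin{split}
\Ch(G_0/B\times V)&=\Ch(G_0/B)\otimes\Ch(V),\\
\Ch(G_0\times V)&=\Ch(G_0)\otimes\Ch(V).
\end{split}
\end{equation}

For a variety $Z$ with a left action of $G_0$ we set ${}_EZ=(E\times Z)/G_0$. Let $V$ be the irreducible representation with highest weight $\omega$ of the simply connected cover of $G_0$. It gives a homomorphism $G_0\to\PGL(V)$, and $A_\omega={}_E\End(V)$ is a \emph{Tits algebra} of $G$. The twisted form of the Grassmannian $\Gr(m,V)$ is the generalized Severi--Brauer variety $\SB_m(A_\omega)$.

For any central simple $F$-algebra $A$ we set $\SB(A)=\SB_1(A)$ and $F_A=F(\SB(A))$. For the variety $X$, the index reduction formula of \cite{MPW} reads
\begin{equation}\label{index}
\ind A_{F(X)}=\gcd_\omega\,\ind(A\otimes A_\omega).
\end{equation}

\section{$J$-invariant}

By \cite[Theorem 3]{Kac},
\begin{equation}\label{kac}
\Ch(G_0)\simeq\F_p[e_1,\dots,e_r]/(e_1^{p^{k_1}},\dots,e_r^{p^{k_r}}),
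\end{equation}
where $k_i\ge1$ and the degrees $d_1\le\dots\le d_r$ of the generators are prime to $p$. For simple $G_0$ these numbers are listed in \cite[\S 4.13]{PSZ}. In that case the degrees are distinct, unless $p=2$ and $G_0=\PGO^+_{2n}$ with $n$ even.

The group law makes $\Ch(G_0)$ a Hopf algebra with coproduct $\Delta$. By a \emph{Hopf ideal} we mean a homogeneous ideal $I\subset\Ch^{>0}(G_0)$ such that $\Delta(I)\subset I\otimes\Ch(G_0)+\Ch(G_0)\otimes I$. Such an ideal is stable under the antipode. By Borel's theorem \cite[Theorem 7.11]{MM},
\begin{equation}\label{borel}
\Ch(G_0)/I\simeq\F_p[y_1,\dots,y_r]/(y_1^{p^{j_1}},\dots,y_r^{p^{j_r}}),\qquad\deg y_i=d_i,
\end{equation}
for some $j_i\ge0$. The Poincar\'e polynomial of this algebra is \eqref{poincare}. We set $J(I)=(j_1,\dots,j_r)$, and we \emph{always list components of equal degree in non-decreasing order}.

\begin{dfn}[{\cite[Definition 4.6]{PS21}}]
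Let $I(G)\subset\Ch(G_0)$ be the ideal generated by the $F$-rational classes of positive codimension. Set $H(G)=\Ch(G_0)/I(G)$.
\end{dfn}

By \cite[Lemma 4.5 and Remark 4.8]{PS21}, $I(G)$ is a Hopf ideal, and $J(G):=J(I(G))$ is the $J$-invariant of \cite{PSZ} up to the order of components of equal degree. Clearly $I(G)\subset I(G_K)$ for every field extension $K/F$.

We need three lemmas on Hopf ideals. For $d$ prime to $p$, let $V^d$ be the span of the $e_i$ of degree $d$. Let $\m_d$ be the ideal generated by all homogeneous elements of positive degree less than $d$. It is a Hopf ideal, and the elements of $V^d$ are primitive modulo $\m_d$. A Hopf ideal $I$ defines an increasing chain of subspaces
\[
V^d_k(I)=\{x\in V^d\mid x^{p^k}\in I+\m_d\},\qquad k\ge0.
\]

\begin{lemma}\label{flag}
The number of components of $J(I)$ which have degree $d$ and are at most $k$ equals $\dim V^d_k(I)$. In particular, $I\subset I'$ implies $J(I')\le J(I)$ componentwise.
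\end{lemma}

\begin{proof}
Dividing \eqref{borel} by $\m_d$ removes the generators of degree less than $d$. The space $V^d$ maps onto the degree $d$ part of the quotient, which has as a basis the $y_i$ with $d_i=d$ and $j_i>0$. So the dimension of the kernel is the number of zero components of degree $d$. A linear combination of the basis elements has zero $p^k$-th power exactly when it involves only those $y_i$ with $j_i\le k$.
\end{proof}

\begin{dfn}
Let $n=mp^v$ with $m$ prime to $p$. An \emph{$n$-step} replaces one component of degree $m$ which is greater than $v$ by $v$, and then reorders the components of degree $m$.
\end{dfn}

\begin{lemma}\label{steps}
Let $I\subset I'$ be Hopf ideals and let $H=\Ch(G_0)/I$.
\begin{enumerate}
\item Suppose that $I'/I$ is generated by a non-zero primitive element $y\in H$ of degree $n$. Then the least $N$ with $y^N=0$ is a power $p^h$, and $J(I')$ is obtained from $J(I)$ by an $n$-step applied to a component equal to $v_p(n)+h$.
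\item Suppose that $I'/I$ is generated by homogeneous elements $a_1,\dots,a_s$ of degrees $n_1\le\dots\le n_s$, none of which lies in the ideal generated by the preceding ones. Then $J(I')$ is obtained from $J(I)$ by an $n_1$-step, \dots, an $n_s$-step.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $0=\Delta(y^N)=\sum_i\binom Ni y^i\otimes y^{N-i}$ we see that $p$ divides $\binom Ni$ for $0<i<N$. Hence $N=p^h$. The algebra $H$ is free over its Hopf subalgebra $\F_p[y]$ by \cite[Theorem 4.4]{MM}. Write $J(I)=(j_i)$ and $J(I')=(j'_i)$. Comparing Poincar\'e polynomials, we get
\[
(1-\theta^{n})\prod_i(1-\theta^{d_ip^{j_i}})=(1-\theta^{np^h})\prod_i(1-\theta^{d_ip^{j'_i}}).
\]
Such a product determines the multiset of its exponents, because the largest exponent is the largest order of a complex root. The number $d_ip^{j_i}$ determines both $d_i$ and $j_i$. This proves (1).

(2) Let $\mathfrak a_k=(a_1,\dots,a_k)\subset H$. Every homogeneous element of $I'/I$ of degree less than $n_k$ lies in $\mathfrak a_{k-1}$. Since $I'$ is a Hopf ideal, it follows that
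\[
\Delta(a_k)-a_k\otimes1-1\otimes a_k\in\mathfrak a_{k-1}\otimes H+H\otimes\mathfrak a_{k-1}.
\]
By induction each $\mathfrak a_k$ is a Hopf ideal, and $a_k$ is a non-zero primitive element of $H/\mathfrak a_{k-1}$. Now apply (1) repeatedly.
\end{proof}

\begin{lemma}\label{sum}
For Hopf ideals $I$ and $I'$ we have $V^d_k(I+I')=V^d_k(I)+V^d_k(I')$. In particular, if there is only one component of degree $d$, its value in $J(I+I')$ is the minimum of its values in $J(I)$ and $J(I')$.
\end{lemma}

\begin{proof}
We may assume that $I$ and $I'$ contain $\m_d$. Let $U=(U_k)$ be an increasing chain of subspaces of $V^d$ with $U_k\supset V^d_k(0)$. Denote by $I_U$ the Hopf ideal generated by $\m_d$ and all $x^{p^k}$ with $x\in U_k$. By \eqref{kac}, the algebra $\Ch(G_0)/I_U$ is the tensor product of $\Sym(V^d)/(x^{p^k}\mid x\in U_k,\ k\ge 0)$ and an algebra generated in degrees greater than $d$. Choosing a basis of $V^d$ adapted to the chain, we find $V^d_k(I_U)=U_k$.

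Take $U_k=V^d_k(I)$. Then $I_U\subset I$, and by Lemma \ref{flag} the tuples $J(I_U)$ and $J(I)$ have the same components of degree $d$. By Lemma \ref{steps}(2), a minimal homogeneous set of generators of $I/I_U$ contains no element whose degree has the form $dp^v$. The same holds for $I'/I_{U'}$, where $U'_k=V^d_k(I')$.

We have $I_U+I_{U'}=I_{U+U'}$. So $(I+I')/I_{U+U'}$ is generated by elements whose degrees are not of the form $dp^v$. By Lemma \ref{steps}(2), the tuples $J(I+I')$ and $J(I_{U+U'})$ have the same components of degree $d$. By Lemma \ref{flag}, the inclusion $U_k+U'_k\subset V^d_k(I+I')$ is therefore an equality.
\end{proof}

\section{Main result}

Let $Y$ be a smooth variety over $F$. Set $L=F(X)$ and
\[
t=v_p(\ind Y_L).
\]
Restriction to the two generic fibres of $X\times Y$ gives homomorphisms of graded rings
\begin{align*}
u&\colon\Ch(X\times Y)\to\Ch(Y_L),\\
a&\colon\Ch(X\times Y)\to\Ch(X_{F(Y)})\to\Ch(\overline X)\xrightarrow{\pi}\Ch(G_0)\to H(G).
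\end{align*}
Write $J(G)=(j_1,\dots,j_r)$ and $J(G_{F(Y)})=(j'_1,\dots,j'_r)$.

\begin{thm}\label{main}
Let $(u_\lambda)$ be homogeneous elements of positive codimensions $n_\lambda$ which generate $\Ch(Y_L)$ as an algebra over $\Ch(Y)$.
\begin{enumerate}
\item There is a unique ring homomorphism $\chi\colon\Ch(Y_L)\to H(G)$ such that $\chi(u(\gamma))=a(\gamma)^{p^t}$ for all $\gamma\in\Ch(X\times Y)$. The elements $\chi(u_\lambda)$ generate the same ideal as the $p^t$-th powers of the elements of the kernel of $H(G)\to H(G_{F(Y)})$. For $t=0$ this gives \eqref{intro-main}.
\item There is a tuple $(j''_1,\dots,j''_r)$, obtained from $J(G)$ by $p^tn_\lambda$-steps with each $\lambda$ used at most once, such that
\[
j''_i-t\le j'_i\le j''_i\qquad\text{for all } i.
\]
For $t=0$ this tuple is $J(G_{F(Y)})$.
\item In particular, if no $n_\lambda$ has the form $d_ip^v$, then $j_i-t\le j'_i\le j_i$.
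\end{enumerate}
\end{thm}

The proof rests on two lemmas. In both of them $U\subset X$ is a dense open subset \emph{defined over $F$}.

\begin{lemma}\label{support}
If $x\in\Ch(X_L)=\Ch(\overline X)$ vanishes on $U_L$, then $\pi(x)\in I(G)$.
\end{lemma}

\begin{proof}
Let $U'\subset E$ be the preimage of $U$ and let $D=E\setminus U'$. The field $F(E)$ contains $L$, so the class $\pi(x)\in\Ch(E_{F(E)})$ comes from $\Ch(D_{F(E)})$. By \eqref{generic}, applied to $D\times E$, it lifts to a class $\beta\in\Ch(E\times E)$ which vanishes on $U'\times E$.

The isomorphism $E\times G_0\to E\times E$, $(e,g)\mapsto(e,eg)$, commutes with the first projections. By \eqref{kunneth}, it identifies the restriction to $U'\times E$ with the map
\[
\Ch(E)\otimes\Ch(G_0)\to\Ch(U')\otimes\Ch(G_0).
\]
The kernel of this map lies in $\Ch^{>0}(E)\otimes\Ch(G_0)$. Hence $\beta=\sum_i(\alpha_i\times1)\beta_i$ with $\alpha_i\in\Ch^{>0}(E)$ and $\beta_i\in\Ch(E\times E)$. Restricting to the generic point of the second factor, we get $\pi(x)\in I(G)$.
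\end{proof}

\begin{lemma}\label{norm}
Let $L'/L$ be a separable field extension of degree $n$ and let $v=v_p(n)$. If a homogeneous class $x\in\Ch(\overline X)$ vanishes on $U_{L'}$, then $x^{p^v}$ vanishes on $U_L$.
\end{lemma}

\begin{proof}
Represent $x$ by a cycle $W$ on $X_{L'}$ whose support misses $U_{L'}$. Let $R=R_{L'/L}(X_{L'})$ be the Weil restriction. Over a separable closure $L_s$ of $L$ it is a product of $n$ copies of $X_{L_s}$, indexed by the $L$-embeddings $\tau\colon L'\to L_s$. The canonical morphism $\delta\colon X_L\to R$ becomes the diagonal. Consider the cycle
\[
\sum_{S}\Big(\prod_{\tau\in S}\tau W\times\prod_{\tau\notin S}X_{L_s}\Big),
\]
where $S$ runs over the sets of $p^v$ embeddings. It is Galois invariant, so it comes from a cycle $C$ on $R$. The support of $C$ misses $\delta(U_L)$. Therefore $\delta^*[C]$ vanishes on $U_L$.

We can compute $\delta^*[C]$ over $L_s$, since $\Ch(X_L)=\Ch(X_{L_s})$. Every $\tau W$ has class $x$, so $\delta^*[C]=\binom n{p^v}x^{p^v}$. This binomial coefficient is prime to $p$.
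\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The map $u$ is surjective, and $\gamma\mapsto a(\gamma)^{p^t}$ is a ring homomorphism. To define $\chi$ we must show that $a(\gamma)^{p^t}=0$ for every homogeneous $\gamma$ with $u(\gamma)=0$. Such a class $\gamma$ vanishes on $U\times Y$ for some dense open $U\subset X$.

The scheme $Y_L$ is integral, because $X$ is geometrically integral. By \eqref{kunneth} we can write
\[
\gamma_L=x\times1+\sum_i x_i\times w_i,\qquad x,x_i\in\Ch(\overline X),\quad w_i\in\Ch^{>0}(Y_L).
\]
So the pull-back of $\gamma_L$ along any field-valued point of $Y_L$ equals $x$. Taking the generic point, we see that $a(\gamma)$ is the image of $\pi(x)$ in $H(G)$. On the other hand, $Y_L$ has a closed point with separable residue field $L'$ such that $v_p([L':L])=t$. Taking this point, we see that $x$ vanishes on $U_{L'}$. Lemmas \ref{norm} and \ref{support} now give $a(\gamma)^{p^t}=0$.

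By \eqref{generic}, the kernel of $H(G)\to H(G_{F(Y)})$ is generated by the elements $a(\gamma)$ with $\gamma$ of positive codimension. Hence the $p^t$-th powers of its elements generate the same ideal as $\chi(\Ch^{>0}(Y_L))$. The ideal $\Ch^{>0}(Y_L)$ is generated by the $u_\lambda$ and the classes $u(1\times w)$ with $w\in\Ch^{>0}(Y)$. Since $a(1\times w)=0$, statement (1) follows.

(2) Let $I'=I(G_{F(Y)})$, and let $I''$ be generated by $I(G)$ and the $p^t$-th powers of the elements of $I'$. This is a Hopf ideal, since $\Delta(x^{p^t})=\Delta(x)^{p^t}$. Set $(j''_1,\dots,j''_r)=J(I'')$. By (1), the ideal $I''/I(G)$ is generated by the elements $\chi(u_\lambda)$, which have degrees $p^tn_\lambda$. Choose a minimal generating subfamily; it is finite because $H(G)$ is finite. Lemma \ref{steps}(2) shows that $J(I'')$ is obtained from $J(G)$ as claimed. Finally,
\[
V^d_k(I'')\subset V^d_k(I')\subset V^d_{k+t}(I'')
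\]
for all $d$ and $k$. By Lemma \ref{flag} this gives $j'_i\le j''_i\le j'_i+t$.

(3) The steps in (2) do not touch the components of degree $d_i$.
\end{proof}

If $A$ is a Tits algebra of $G$ and $Y=\SB(A)$, then $Y_L$ is a projective space. So $t=0$, and $J(G_{F_A})$ is obtained from $J(G)$ by at most one $1$-step. Together with Corollary \ref{gsb} below, which identifies the component that changes, this recovers \cite[Theorem 4.1]{Zh}. For other algebras we have the following bound.

\begin{cor}\label{csa}
Inequalities \eqref{intro-csa} hold for every central simple $F$-algebra $A$.
\end{cor}

\begin{proof}
Let $t=v_p(\ind A_{F(X)})$. By \eqref{index} there is a Tits algebra $A'$ with $v_p(\ind(A\otimes A'))=t$. Let $K=F_{A'}$. As we have just seen, $J(G_K)$ and $J(G)$ have the same components of degree greater than $1$. Also $v_p(\ind A_K)\le t$.

Choose a separable splitting field $K'/K$ of $A_K$ of degree $\ind A_K$. Apply Theorem \ref{main}(3) over $K$ to $Y=\Spec K'$, with the empty family of generators. It shows that each component drops by at most $t$ from $K$ to $K'$. The function field of $\SB(A)_{K'}$ contains $F_A$. It is purely transcendental over $K'$, so it gives no new rational classes. Thus $I(G)\subset I(G_{F_A})\subset I(G_{K'})$, and we conclude by Lemma \ref{flag}.
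\end{proof}

\section{$J$-invariant over function fields of twisted varieties}\label{sec-twisted}

Let $Z$ be a smooth $G_0$-variety with a rational point $z$, and let $o\colon G_0\to Z$ be the orbit map $g\mapsto gz$. Denote by $I_Z\subset\Ch(G_0)$ the ideal generated by $o^*(\Ch^{>0}(Z_{F(E)}))$. In all our applications it will not depend on $E$.

\begin{thm}\label{twisted}
The ideal $I_Z$ is a Hopf ideal, and for $Y={}_EZ$ we have
\[
I(G_{F(Y)})=I(G)+I_Z.
\]
The number of components of $J(G_{F(Y)})$ which have degree $d$ and are at most $k$ equals $\dim\big(V^d_k(I(G))+V^d_k(I_Z)\big)$. If the degrees $d_i$ are distinct, then $J(G_{F(Y)})$ is the componentwise minimum of $J(G)$ and $J(I_Z)$.
\end{thm}

\begin{proof}
Let $M=F(E)$ and $w\in\Ch^{>0}(Z_M)$. By \eqref{kunneth}, the pull-back of $w$ under the action has the form $o^*(w)\otimes1+\sum_i x_i\otimes w_i$ with $w_i\in\Ch^{>0}(Z_M)$. Then $\Delta(o^*w)=o^*(w)\otimes1+\sum_i x_i\otimes o^*(w_i)$. So $I_Z$ is a Hopf ideal.

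Let $f\colon E\to Y$ send $e$ to the class of $(e,z)$. The generic point of $E$ identifies $E_M$ with $(G_0)_M$, $Y_M$ with $Z_M$, and $f_M$ with $o$. For a homogeneous class $\gamma\in\Ch^{>0}(E\times Y)$ write
\[
\gamma_M=x\otimes1+\sum_i x_i\otimes w_i+1\otimes w\ \in\ \Ch(G_0)\otimes\Ch(Z_M),
\]
where $x,x_i,w_i,w$ have positive codimension. Here $x$ is the image of the restriction of $\gamma$ to $E_{F(Y)}$, and $w$ is the restriction of $\gamma$ to the generic fibre $Y_M$ of $E\times Y\to E$. By \eqref{generic}, as $\gamma$ varies, the classes $x$ generate $I(G_{F(Y)})$ and the classes $o^*(w)$ generate $I_Z$. Pulling $\gamma$ back to $E$ along the graph of $f$ gives
\[
x+\sum_i x_i\,o^*(w_i)+o^*(w)\in I(G).
\]
Hence $I(G_{F(Y)})\subset I(G)+I_Z$ and $I_Z\subset I(G_{F(Y)})+\Ch^{>0}(G_0)\cdot I_Z$. The ideal $\Ch^{>0}(G_0)$ is nilpotent, so the second inclusion implies $I_Z\subset I(G_{F(Y)})$. This proves the formula. The remaining statements follow from Lemmas \ref{flag} and \ref{sum}.
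\end{proof}

Let $P\supset B$ be a parabolic subgroup of $G_0$ and let $G_P$ be the derived group of its standard Levi subgroup. The restriction $\Ch(G_0)\to\Ch(G_P)$ was used in \cite{PS10} to decide whether $E/P$ is generically split. It turns out to give the whole $J$-invariant over $F(E/P)$.

\begin{cor}\label{parabolic}
For $Y=E/P$ we have
\[
H(G_{F(Y)})=H(G)\otimes_{\Ch(G_0)}\Ch(G_P).
\]
If the degrees $d_i$ are distinct, then \eqref{intro-flag} holds. Here $l_i$ is the exponent $k$ of the generator of degree $d_i$ in the presentation \eqref{kac} for $G_P$, and $l_i=0$ if there is no such generator.
\end{cor}

\begin{proof}
Let $Z=G_0/P$. It suffices to show that $\Ch(G_0)/I_Z=\Ch(G_P)$ (cf.\ \cite{PS10}). As a variety, $P$ is the product of $G_P$, a split torus and an affine space. So $\Ch(P)=\Ch(G_P)$.

The preimage in $G_0$ of a Schubert cell $C\subset Z$ is isomorphic to $C\times P$. Translations act trivially on $\Ch(G_0)$, so the pull-back $\Ch(G_0)\to\Ch(C\times P)=\Ch(P)$ is the restriction to $P$, whatever the cell $C$. Taking the open cell, we see that this map is surjective and that its kernel consists of the classes supported over the other cells.

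Consider a class supported over the cells of dimension at most $k<\dim Z$. By the surjectivity just proved, we can subtract from it multiples of the classes $o^*[\overline C]$ with $\dim C=k$ to get a class supported over the cells of smaller dimension. By induction the kernel lies in $I_Z$. The reverse inclusion holds because $o(P)$ is a point.
\end{proof}

\begin{example}
Let $G$ be of type $\mathrm E_8$ and $p=2$, so that the degrees are $3,5,9,15$. For the maximal parabolic subgroups, numbered as in Bourbaki, the table in \cite[\S 4.13]{PSZ} gives the following values.
\[
\begin{array}{c|ccccc}
P&P_1&P_2,\dots,P_5&P_6&P_7&P_8\\ \hline
G_P&\mathrm D_7&\text{type }\mathrm A&\mathrm D_5\mathrm A_2&\mathrm E_6\mathrm A_1&\mathrm E_7\\
(l_i)&(2,1,0,0)&(0,0,0,0)&(1,0,0,0)&(1,0,0,0)&(1,1,1,0)
\end{array}
\]
\end{example}

Next we split a Tits algebra $A=A_\omega$ partially. Let $x\in\Ch^1(G_0)$ be the image under $\pi$ of the divisor class of the weight $\omega$. Let $j\ge0$ be the least integer with $x^{p^j}\in I(G)$.

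\begin{cor}\label{gsb}
Let $Y=\SB_m(A)$ with $1\le m\le\deg A$, and let $v=v_p(m)$. Then $H(G_{F(Y)})=H(G)/(x^{p^v})$. If $j\le v$, the $J$-invariant does not change. If $j>v$, one component of degree $1$ equal to $j$ is replaced by $v$, and nothing else changes.
\end{cor}

\begin{proof}
Let $Z=\Gr(m,V)$. For a line $\ell\subset V$, pull back the tautological bundle along $G_0\to\mathbb P(V)$, $g\mapsto g\ell$. The result $\mathcal L$ does not depend on $\ell$, since it is associated with the pull-back of the $\mathbb G_m$-torsor $\GL(V)\to\PGL(V)$. Taking the highest weight line gives $c_1(\mathcal L)=\pm x$.

The tautological bundle on $Z$ therefore pulls back to $\mathcal L^{\oplus m}$, and its Chern classes generate $\Ch(Z)$. So $I_Z$ is generated by the elements $\binom mi x^i$ with $i>0$. The least such $i$ with $p\nmid\binom mi$ is $p^v$. Now apply Theorem \ref{twisted} and Lemma \ref{steps}(1).
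\end{proof}

For $m=1$, comparison with \cite[Theorem 4.1(2)]{Zh} shows that $j$ is the number denoted there by $j_{G,A}$.

\begin{cor}\label{sym}
Over the function field of the symmetric power $S^nX$, every component $j_i$ of $J(G)$ becomes $\min\{j_i,v_p(n)\}$.
\end{cor}

\begin{proof}
Let $v=v_p(n)$. Let $U$ be the variety of $n$-tuples of distinct points of $\mathbb A^N$, where $N>\dim G_0$ is so large that $U(F)\ne\emptyset$. Set $Z=((G_0/B)^n\times U)/S_n$, and let $z$ be the image of a rational point $(B,\dots,B,\xi)$. The variety ${}_EZ$ is birational to a vector bundle over an open subset of $S^nX$. So it is enough to compute the $J$-invariant over $F({}_EZ)$.

In codimensions less than $N$, the Chow ring of $(G_0/B)^n\times U$ is $\Ch(G_0/B)^{\otimes n}$. The $S_n$-invariants are spanned by the orbit sums of products of Schubert classes. These sums are classes of invariant cycles, so the invariants are exactly the pull-backs from $Z$. This holds over any field.

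Consider an orbit sum in which distinct Schubert classes $x_1,\dots,x_l$ occur $n_1,\dots,n_l$ times. Its pull-back to $G_0$ is $\frac{n!}{n_1!\cdots n_l!}\prod_k\pi(x_k)^{n_k}$. The coefficient is divisible by $p$ unless $p^v$ divides all $n_k$, and $\binom n{p^v}$ is prime to $p$. Hence $I_Z$ is generated by the $p^v$-th powers of all elements of positive degree. We conclude by Theorem \ref{twisted} and \eqref{borel}.
\end{proof}

Over $F(S^nX)$ the torsor $E$ is split by a separable field extension of degree $n$. Take $n=p^t$ and a generic torsor $E$, for which $j_i=k_i$. We see that the lower bound in Theorem \ref{main}(3) is attained for every prime $p$ and every component with $k_i\ge t$.

Finally, we consider all field extensions of $F$ at once.

\begin{cor}\label{all}
Let $F$ and $F'$ be extensions of an algebraically closed field $F_0$. Let $E'$ be a $G_0$-torsor over $F'$ and $G'$ the corresponding group. Then $I(G_K)=I(G)+I(G')$ for some field $K=F({}_EZ)$ as in Theorem \ref{twisted}.

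Consequently, an ideal equals $I(G_K)$ for some field extension $K/F$ if and only if it contains $I(G)$ and is the ideal of some $G_0$-torsor over some extension of $F_0$.
\end{cor}

\begin{proof}
The torsor $E'$ and cycles giving generators of $I(G')$ are defined over a finitely generated extension of $F_0$. So we may assume that $E'$ is the generic fibre of a $G_0$-torsor $Z\to S$ over a smooth affine $F_0$-variety $S$. Let $G_0$ act on $Z$ on the left through inverses, and choose $z\in Z(F_0)$.

Let $w\in\Ch^{>0}(Z)$. By \eqref{kunneth}, the pull-back of $w$ to $G_0$ along the orbit map is the same for all field-valued points of $Z$. For the generic point it is the antipode of the rational class given by $w|_{E'}$. The map $\Ch(Z)\to\Ch(E')$ is surjective, so $o^*(\Ch^{>0}(Z))$ generates $I(G')$.

Extension of scalars does not enlarge the image of $o^*$. Indeed, a class on $Z$ over an extension of $F_0$ comes from $Z\times T$ for a smooth $F_0$-variety $T$. By \eqref{kunneth}, its pull-back to $G_0\times T$ has the same restriction to the generic point of $T$ as to an $F_0$-point. Thus $I_{Z_F}=I(G')$, and Theorem \ref{twisted} applies.
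\end{proof}

\section{$J$-invariant of quadratic forms over splitting fields}\label{sec-sharp}

In this section $p=2$. Our goal is to show that Corollary \ref{csa} is optimal.

\begin{prop}\label{sharp}
For every $t\ge1$ there are a field $F$, a quadratic form $q\in I^3(F)$ and a tensor product $A$ of $t$ quaternion algebras with the following property. The component of degree $d=2^{t+1}-1$ of the $J$-invariant of $\SO(q)$ equals $t$ over $F$ and $0$ over $F_A$.
\end{prop}

Here $I^m(F)$ is the $m$-th power of the fundamental ideal of the Witt ring. Let $q$ be a form of dimension $2n$ with trivial discriminant over a field of characteristic zero. Let $\Gr(q)$ be a component of its variety of maximal totally isotropic subspaces, $\Gr$ the corresponding split variety, and $\mathcal E$ the tautological bundle on $\Gr$. We use the following facts.
\begin{enumerate}
\item[(a)] There are classes $z_1,\dots,z_{n-1}\in\CH(\Gr)$ with $c_i(-\mathcal E)=\pm2z_i$. The products of distinct $z_i$ form a basis of $\CH(\Gr)$. Set $z_i=0$ for $i\ge n$. Then $z_i^2=z_{2i}$ modulo $2$, and the component of odd degree $d$ of $J(\SO(q))$ is the least $j$ such that $z_{d2^j}$ is rational modulo $2$ (\cite[\S\S 86--88]{EKM}, \cite[Example 4.8]{PSZ}).
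\item[(b)] If $q\in I^m(F)$, then $z_i$ is rational modulo $2$ for all odd $i<2^{m-1}-1$ (see \cite[Proposition 2.7]{LSZ}).
\item[(c)] Two totally isotropic subbundles of rank $n$ of a non-degenerate quadratic bundle of rank $2n$ have the same Chern classes modulo $2$ \cite[Theorem 1]{EG95}.
\end{enumerate}

We build $q$ from elements of a group ring. Let $\Bbbk=\F_{2^{4t}}$, let $\F_2[\Bbbk]$ be the group ring of its additive group, and let $\mathcal I$ be the augmentation ideal. We identify an integer $i$, $0\le i<2^{2t}$, with the set $S\subset\{0,\dots,2t-1\}$ such that $i=\sum_{s\in S}2^s$. Define an additive map $\rho_i=\rho_S\colon\F_2[\Bbbk]\to\Bbbk$ by $[x]\mapsto x^i$. Then $\rho_0$ is the augmentation, $\rho_{2i}(f)=\rho_i(f)^2$, and
\begin{equation}\label{leibniz}
\rho_S(fg)=\sum_{S'\subset S}\rho_{S'}(f)\,\rho_{S\setminus S'}(g).
\end{equation}
In particular, $\rho_S(\mathcal I^m)=0$ if $|S|<m$.

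\begin{lemma}\label{prescribe}
Let $m\ge1$. There is an element $f\in\mathcal I^m$ with arbitrarily prescribed values $\rho_S(f)$ for all $S$ such that $0\in S$ and $|S|\ge m$.
\end{lemma}

\begin{proof}
Otherwise there are $c_i\in\Bbbk$, not all zero, such that $\sum_i\Tr_{\Bbbk/\F_2}(c_i\rho_i(f))=0$ for all $f\in\mathcal I^m$. Here $i$ runs over the odd integers corresponding to these sets. For $\mu\in\Bbbk^\times$, the automorphism $[x]\mapsto[\mu x]$ preserves $\mathcal I^m$. Hence
\[
\sum_i\sum_{s=0}^{4t-1}(c_i\rho_i(f))^{2^s}\mu^{i2^s}=0\qquad\text{for all }\mu\in\Bbbk^\times.
\]
The exponents $i2^s$ are distinct modulo $2^{4t}-1$. Indeed, multiplication by $2$ rotates the $4t$ binary digits, and the lowest digit of $i$ is the one which follows the unique longest cyclic run of zeros. By linear independence of characters, $c_i\rho_i(f)=0$ for all $i$ and $f$.

But $\rho_i$ does not vanish on $\mathcal I^m$. By \eqref{leibniz}, $\rho_S\big(\prod_{l=1}^m(1+[x_l])\big)$ is a sum of distinct monomials in $x_1,\dots,x_m$, one for each ordered partition of $S$ into $m$ non-empty parts. This is a non-zero polynomial of degree less than $|\Bbbk|$. So all $c_i$ are zero, a contradiction.
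\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Set $i_0=2^{t-1}d$. This integer corresponds to the set $\{t-1,t,\dots,2t-1\}$.

\emph{Step 1: elements of the group ring.}
Fix $c\in\Bbbk\setminus\F_2$. There is $\psi\in\mathcal I^t$ such that for all $S$ with $|S|=t$
\[
\rho_S(\psi)=\begin{cases}c^{2^{\min S}}&\text{if $S$ meets every residue class modulo $t$,}\\0&\text{otherwise.}\end{cases}
\]
Indeed, Lemma \ref{prescribe} gives this when $0\in S$, and the other cases follow from $\rho_{2i}=\rho_i^2$. Let $W=\F_{2^t}\subset\Bbbk$, and let $b_1,\dots,b_t$ be a basis of $W$ over $\F_2$. In the same way, Lemma \ref{prescribe} with $m=t+2$ gives elements
\[
\psi_l\in(1+[b_l])\psi+\mathcal I^{t+2},\qquad l=1,\dots,t,
\]
such that $\rho_S(\psi_l)=0$ whenever $|S|\ne t+1$.

For $b=\sum_l\varepsilon_lb_l\in W$ set $P_S(b)=\sum_l\varepsilon_l\rho_S(\psi_l)$. If $|S|=t+1$, then \eqref{leibniz} gives
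\[
P_S(b)=\sum_{s\in S}b^{2^s}\rho_{S\setminus\{s\}}(\psi).
\]
This vanishes unless $S$ meets every residue class modulo $t$. In that case exactly two elements $s<s'$ of $S$ have the same residue $h$, $0\le h<t$, and
\[
P_S(b)=\big(c^{2^{\min(S\setminus\{s\})}}+c^{2^{\min S}}\big)\,b^{2^h}.
\]
The coefficient vanishes unless $s=\min S$, and then $S$ corresponds to an integer $i\ge2^sd\ge2^hd$. For $i=i_0$ we have $h=t-1$, and the coefficient is $(c^2+c)^{2^{t-1}}\ne0$. Thus each function $P_i\colon W\to\Bbbk$ is given by a polynomial, and
\begin{equation}\label{degree}
\deg P_i\le i/d,\qquad\deg P_{i_0}=2^{t-1}.
\end{equation}

\emph{Step 2: the form and the algebra.}
Let $F=\C(a_1,\dots,a_t,y_1,\dots,y_{4t})$. Let $x\mapsto y^x$ be the homomorphism $\Bbbk\to F^\times/F^{\times2}$ which sends a fixed $\F_2$-basis to $y_1,\dots,y_{4t}$. Since $-1$ is a square, $[x]\mapsto\langle y^x\rangle$ defines a ring homomorphism from $\F_2[\Bbbk]$ to the Witt ring of $F$. It maps $\mathcal I$ into the fundamental ideal.

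Let $q$ be the orthogonal sum of the binary forms $y^x\langle1,-a_l\rangle$ over all pairs $(l,x)$ such that $[x]$ occurs in $\psi_l$. Add hyperbolic planes so that $\dim q=2n>2i_0$. Let $A=\bigotimes_l(a_l,y^{b_l})$. In the Witt ring,
\[
q\equiv\varphi\psi\pmod{I^{t+3}(F)},\qquad\text{where }\varphi=\sum_l\pf{a_l,y^{b_l}}.
\]
So $q\in I^{t+2}(F)$. The Clifford invariant of $\varphi$ is the class of $A$, hence $\varphi_{F_A}\in I^3(F_A)$ by Merkurjev's theorem. Therefore $q_{F_A}\in I^{t+3}(F_A)$. By (b), the component of degree $d$ is zero over $F_A$. By Corollary \ref{csa}, it is at most $t$ over $F$. By (a), it remains to show that $z_{i_0}$ is not $F$-rational modulo $2$.

\emph{Step 3: the class $z_{i_0}$ is not rational.}
We use equivariant Chow rings \cite{EG98} over $\C$. Let $D=\Hom(\Bbbk,\{\pm1\})$ and $\Gamma=D\times W$. Let $V$ be an orthogonal sum of $n$ hyperbolic planes with hyperbolic bases $(f_\nu,g_\nu)$, one for each binary summand of $q$. On the plane of a pair $(l,x)$, let $\delta\in D$ act by the scalar $\delta(x)$, let $b_l$ exchange $f_\nu$ and $g_\nu$, and let the other $b_{l'}$ act trivially. On the added planes $\Gamma$ acts trivially. Each $\psi_l$ has an even number of terms, so $\Gamma$ acts through $\SO(V)$. Let $\Lambda$ be the span of the $f_\nu$, and take for $\Gr$ the component containing $\Lambda$.

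Adjoin to $F$ the square roots of all the variables. The resulting field is Galois over $F$ with group $\Gamma$, and it is the function field of a linear representation of $\Gamma$. Twisting $V$ by this extension gives $q$, as one sees in the basis $f_\nu\pm g_\nu$. By homotopy invariance and localization, the map $\Ch_\Gamma(\Gr)\to\Ch(\Gr(q))$ is surjective. Suppose that $z_{i_0}$ is rational. Then it lifts to $\Ch^{i_0}_\Gamma(\Gr)$. Let $\zeta\in\Ch^{i_0}_D(\Gr)$ be the restriction of such a lift.

Let $T\subset\SO(V)$ be the diagonal torus, and let $\lambda_\nu$ be the weight of $f_\nu$. The ring $\CH_T(\Gr)$ is torsion free. By (c) we can write
\[
c(\Lambda)/c(\mathcal E)=1+2\sum_{i>0}\tilde z_i,\qquad\tilde z_i\in\CH^i_T(\Gr),
\]
and $\tilde z_i$ lifts $\pm z_i$. For $b\in W$, the point $b\Lambda$ is fixed by $T$. The restriction of $c(\Lambda)/c(\mathcal E)$ to this point is $\prod_\nu(1+\lambda_\nu)/(1-\lambda_\nu)$, where $\nu$ runs over the planes on which $b$ acts non-trivially. So $\tilde z_i$ restricts to $\sum_\nu\lambda_\nu^i$ modulo $2$.

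The group $D$ acts through $T$, and $\Ch_D(\Spec\C)=\Sym_{\F_2}(\Bbbk)$. Restriction to $b\Lambda$, followed by the natural ring homomorphism $\Sym_{\F_2}(\Bbbk)\to\Bbbk$, gives a ring homomorphism
\[
\mathrm{ev}_b\colon\Ch_D(\Gr)\to\Bbbk,\qquad\mathrm{ev}_b(\tilde z_i)=P_i(b)\quad(0<i\le i_0).
\]
The value $\mathrm{ev}_b(\zeta)$ does not depend on $b$, because $\zeta$ is $\Gamma$-equivariant and $\Gamma$ is commutative.

On the other hand, the Schubert cells of $\Gr$ are $D$-stable. So the products of distinct $\tilde z_i$, $i<n$, which lift a basis of $\Ch(\Gr)$, generate $\Ch_D(\Gr)$ as a module over $\Ch_D(\Spec\C)$. Thus $\zeta$ is the sum of $\tilde z_{i_0}$ and a linear combination of such products of codimension less than $i_0$. By \eqref{degree}, the function $b\mapsto\mathrm{ev}_b(\zeta)$ is given by a polynomial of degree exactly $2^{t-1}$. It cannot be constant on the $2^t$ elements of $W$. This contradiction completes the proof.
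\end{proof}

\end{document}
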